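# Optimal Strategies for Witsenhausen Counterexample: Geometric Staircases, Discontinuity and Non-Uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Witsenhausen's counterexample is the basic test case for control through implicit communication. Outside the region where a linear strategy is optimal, little is known about its exact solutions. We show that every optimal strategy, viewed at large states, obeys a deterministic system of two minimization problems and one inequality. This has three consequences. First, for control weight $k^2\le 1/5$ and signal-to-noise ratio $\sigma^2\ge1$, which includes the benchmark $(k,\sigma)=(0.2,5)$, we find the exact asymptotic form of every optimal strategy. It is a staircase whose steps grow geometrically, with a ratio given by a cubic equation. Second, every optimal encoder has infinitely many jumps when $\sigma$ exceeds the threshold of linear optimality by a factor greater than $\sqrt2$. For all large $\sigma$ and every $k$, an optimal encoder is either linear or has infinitely many jumps. Third, for every sufficiently small $k$ there is a $\sigma$ at which the optimal strategy is not unique.

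## I. Introduction

When two decision-makers (DMs) do not share their observations, the action of one is also a message to the other. Witsenhausen [1] isolated this effect in a two-stage linear-quadratic-Gaussian problem. Let $X_0\sim\mathcal N(0,\sigma^2)$ and $Z_1\sim\mathcal N(0,1)$ be independent. The first DM, the encoder, moves the state to $X_1=f(X_0)$. The second DM, the decoder, observes $Y_1=X_1+Z_1$ and outputs $U_2=g(Y_1)$. For a weight $k>0$, the Borel functions $f,g$ should minimize
$$
k^2P+S,\qquad P=\mathbb E[(X_1-X_0)^2],\quad S=\mathbb E[(X_1-U_2)^2]. \tag{1}
$$
An optimal pair exists and need not be linear [1]. Quantization can beat all linear strategies by an unbounded factor [2].

Numerical searches repeatedly return sloped staircases [3]–[5]. Suitable linear or quantization strategies are within a constant factor of the optimum [6], and some sloped staircases are local minima when $\sigma$ is large [7]. For global minima, Wu and Verdú [8] proved that the encoder is strictly increasing and has a real analytic left inverse. This does not decide whether it is continuous, a question recorded as open in [7].

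Vector-valued versions of the problem allow block coding and are better understood [9]. Zhao, Oechtering and Le Treust [10] characterized the costs achievable with a causal encoder and a noncausal decoder. Their Zero Estimation Cost (ZEC) strategy quantizes the state so that the decoder can recover it over a long block.

The closest result on the scalar problem is due to Lu and Li [11]. For $0<q<1$, consider the decreasing functions
$$
K(q)=(2-q)\sqrt{1-q^2},\qquad \Sigma(q)=\frac1{(1+q)\sqrt{q(2-q)}}, \tag{2}
$$
and define $\sigma_c:(0,2)\to(\frac12,\infty)$ by $\sigma_c(K(q))=\Sigma(q)$. They proved that the optimum is unique and linear if $k\ge2$ or $\sigma\le\sigma_c(k)$. For all other parameters, they proved that $f(x)/x$ has no limit as $x\to\pm\infty$. This excludes many formulas for $f$, but it remains compatible with a smooth encoder.

We ask what form a nonlinear optimal strategy takes, whether it really jumps, and whether it is unique.

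### A. Our Contribution

We first derive a deterministic system satisfied by every large-scale limit of optimal encoders (Theorem II.2). No convergence of $f(x)/x$ is assumed.

We then solve this system for $k^2\le1/5$ and $\sigma\ge1$. Up to scale it has one solution, a geometric staircase (Theorem III.2). Each step starts with a flat part on which the estimation cost vanishes to leading order. Thus an analogue of the ZEC mechanism of [10] appears in the exact scalar optimum, with large states in place of long blocks.

Next, we prove that optimal encoders have infinitely many jumps throughout the nonlinear region, except possibly in a bounded strip along its boundary (Theorem IV.1). Finally, we show that uniqueness can fail (Theorem IV.3).

The growth bounds (4) below, and the idea of testing optimality by modifying a distant tail, appear in [11]. There the test is applied to encoders with a limiting gain. Signaling on rare values of a Gaussian state also underlies [12]. Our proofs are self-contained apart from the existence theorem of [1] and, in Corollary IV.2, the linear optimality theorem of [11].

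Section II presents the limit system, and Section III its staircase solution. Section IV treats discontinuity and non-uniqueness. Section V gives numerical values, and Section VI concludes. The proofs are in the appendices.

## II. System Model

We write $\phi$ for the standard Gaussian density, $F(x-)$ for a left limit, and $x_+=\max(x,0)$. Throughout,
$$
\alpha=\frac{k^2}{1+k^2},\qquad \beta=\frac1{\sqrt{1+k^2}},\qquad w(x)=\frac{x^2}{2\sigma^2},
$$
so that $\alpha=1-\beta^2=k^2\beta^2$. A source variance $Q$ and a noise variance $N$ reduce to this model with $\sigma^2=Q/N$.

Let $(f,g)$ be optimal, and let $p$ be the density of $Y_1$. Up to a null set,
$$
g(y)=\mathbb E[X_1|Y_1=y]=y+p'(y)/p(y),
$$
which is nondecreasing. Put
$$
G(u)=\mathbb E[(u-g(u+Z_1))^2],\qquad v(x)=\min_u\,[k^2(u-x)^2+G(u)]. \tag{3}
$$
For almost every $x$, the value $f(x)$ attains this minimum. Minimizers are nondecreasing in $x$, hence unique outside a countable set. We always take $f(x)$ to be the largest one, so that $f$ is nondecreasing and right-continuous. Since $-f(-x)$ is also optimal, every statement at $+\infty$ has a counterpart at $-\infty$.

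Appendix A shows that
$$
|y-g(y)|\le|y|+C,\qquad |f(x)-x|\le \sqrt{v(x)}/k\le\beta|x|+C, \tag{4}
$$
where $C$ is locally bounded in $(k,\sigma)$.

**Definition II.1.** Fix $k$. Let $\sigma_n\to\sigma>0$ and $T_n\to\infty$, and let $(f_n,g_n)$ be optimal for $(k,\sigma_n)$. A nondecreasing right-continuous function $F$ on $[0,\infty)$ is a *profile* for $(k,\sigma)$ if, for some such sequence, $f_n(T_nx)/T_n\to F(x)$ at all continuity points of $F$.

By (4) and Helly's theorem, every such sequence has a subsequence that defines a profile, and $(1-\beta)x\le F(x)\le(1+\beta)x$. Rescalings $F(cx)/c$ of a profile are profiles. By a diagonal argument, so are limits of profiles.

Let $\Gamma$ be the closed set of all points $(x,F(x))$ and $(x,F(x-))$, with $F(0-)=0$. For $y\ge0$, define
$$
\Lambda(y)=\min_{(x,u)\in\Gamma}\Big[w(x)+\tfrac12(y-u)^2\Big]. \tag{5}
$$
Let $\gamma(y)$ be the largest $u$ among the minimizers, and let $d(y)=y-\gamma(y)$. The function $\gamma$ is the right derivative of the convex function $y^2/2-\Lambda(y)$. It is therefore nondecreasing and right-continuous, and $\Lambda(y)=\int_0^yd$. Next, define
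$$
V(x)=\inf_{u\ge0}\,[k^2(u-x)^2+d(u)^2]. \tag{6}
$$
A point $u$ attaining (6) is a *best response* to $x$. Finally, for $x>0$, let
$$
\eta(x)=x+\frac{\sqrt{V(x)}}k,\qquad
\theta(x)=\sup_{0\le x'<x}\Big[F(x')+\frac{\sqrt{x^2-x'^2}}\sigma\Big]. \tag{7}
$$

**Theorem II.2.** *Every profile has the following properties.*

1. *For $x>0$ and $y\ge0$, $\Lambda(y)<w(x)$ if and only if $y<\theta(x)$. Consequently $\Lambda$ is nondecreasing, $0\le d(y)\le y$, $\Lambda(\theta(x))=w(x)$, and*
$$
y<\theta(x)\ \Longrightarrow\ \gamma(y)\le F(x-). \tag{8}
$$
2. *$g_n(T_ny)/T_n\to\gamma(y)$ at every continuity point $y>0$ of $\gamma$.*
3. *If $x_n\to x>0$, every limit point of $f_n(T_nx_n)/T_n$ or of $f_n(T_nx_n-)/T_n$ is a best response to $x$. In particular, $F(x-)$ and $F(x)$ are best responses. If $[a,a']\subset(0,\infty)$ contains no best response to any state, then for large $n$, $f_n$ crosses $[T_na,T_na']$ in a single jump.*
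4. *For all $x>0$,*
$$
F(x)\le\eta(x)\le\theta(x). \tag{9}
$$

The proof is in Appendix A.

**Remark II.3.** Equation (5) says that the decoder adopts the most likely explanation of its observation. Equation (6) is the encoder's reply. The second inequality in (9) uses joint optimality. Observations above $\theta(x)$ are almost never caused by states below $x$, so the two DMs could open a new level there without estimation cost. The current cost $V(x)$ cannot exceed the power cost $k^2(\theta(x)-x)^2$ of reaching that level.

We use some elementary consequences of (6) without further comment. Best responses are nondecreasing in the state, so those to $x$ lie in $[F(x-),F(x)]$. Also $V(x)\le\alpha x^2$, the function $\eta$ is $2$-Lipschitz, and the left derivative of $V$ is $2k^2(x-F(x-))$. We will need the identity
$$
k^2(u-x)^2+(u-z)^2=\alpha(x-z)^2+(1+k^2)(u-\alpha x-\beta^2z)^2. \tag{10}
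$$

## III. Geometric Staircase Strategy

The points where (9) is tight organize the solution.

**Definition III.1.** A point $t>0$ is a *ZEC point* of a profile if $F(t)=\theta(t)$. Its *level* is $c=F(t)$.

At such a point $\eta(t)=c$. Hence $V(t)=k^2(c-t)^2$ and $d(c)=0$, so the whole cost is power cost.

**Theorem III.2.** *Let $k^2\le1/5$ and $\sigma\ge1$. Let $r$ be the unique root in $(1,\infty)$ of*
$$
(r+1)(r+\beta)^2=\sigma^2(1+\beta)^2\,r^2(r-1), \tag{11}
$$
*and let $\rho=\dfrac{r+\beta}{(1+\beta)r}$. For every optimal pair $(f,g)$ there are points $t_j\uparrow\infty$ such that, with $c_j=t_j/\rho$,*

1. *$t_{j+1}/t_j\to r$;*
2. *$f(x)=c_j+\alpha(x-c_j)_++o(c_j)$, uniformly for $t_j\le x<t_{j+1}$;*
3. *$g(c_jy)=c_j+o(c_j)$ for every $y\in(1,r)$.*

*In particular, $f$ has a jump of size $(\beta(r-1)+o(1))c_j$ at $t_{j+1}$, and*
$$
\limsup_{x\to\infty}\frac{f(x)}x=\frac1\rho,\qquad
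\liminf_{x\to\infty}\frac{f(x)}x=\frac{r-\beta(r-1)}{\rho r}. \tag{12}
$$

The proof is in Appendices B and C.

**Remark III.3.** Normalize one level to $1$, so that the next jump occurs at $\rho r$ and lands at $r$. Equation (11) combines two balances. The encoder is indifferent at the jump:
$$
k^2(r-\rho r)^2=\alpha(\rho r-1)^2.
$$
The new level sits where the decoder finds both levels equally likely on the exponential scale:
$$
(\rho r)^2-\rho^2=\sigma^2(r-1)^2.
$$
To leading order, the decoder therefore rounds its observation *down* to a level. The steps are flat only to leading order, in agreement with the strict monotonicity proved in [8].

## IV. Discontinuity and Non-Uniqueness

### A. Discontinuity

Jumps can be detected on a much larger region than the one on which we solve the limit system.

**Theorem IV.1.** *There is an absolute constant $\sigma_0$ with the following property. Let $0<k<2$ and $\sigma>\sigma_c(k)$, and suppose that $\sigma>\sqrt2\,\sigma_c(k)$ or $\sigma\ge\sigma_0$. For every optimal encoder $f$ there is $C<\infty$ such that, for all large $T$, $f$ has a jump of size at least $T/C$ in $[T,CT]$.*

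The proof is in Appendix D. Combined with the linear optimality theorem of [11], it gives a dichotomy.

**Corollary IV.2.** *For $\sigma\ge\sigma_0$ and every $k>0$, each optimal encoder is either linear or has infinitely many jumps, of unbounded size, on both half-lines.*

### B. Non-Uniqueness

Close to the linear region, a second kind of jump competes with the jump to a ZEC level. When it comes first, it delays the next ZEC point by an amount bounded away from zero. The optimal strategy cannot follow this change continuously.

**Theorem IV.3.** *For every sufficiently small $k>0$ there is a value*
$$
\sigma=\tfrac12+\tfrac18k^2+O(k^4)
$$
*at which (1) has two optimal encoders that differ with positive probability.*

The proof is in Appendix E.

## V. Numerical Results

Table I evaluates (11) and (12). No proof depends on these values.

*Table I. Constants of the optimal staircase.*

| $k$ | $\sigma$ | slope $\alpha$ | ratio $r$ | $\liminf f(x)/x$ | $\limsup f(x)/x$ |
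|---|---|---|---|---|---|
| 0.2 | 1 | 0.038 | 2.761 | 0.547 | 1.461 |
| 0.2 | 2 | 0.038 | 1.439 | 0.825 | 1.178 |
| 0.2 | 5 | 0.038 | 1.077 | 0.964 | 1.037 |
| 0.4 | 5 | 0.138 | 1.077 | 0.967 | 1.036 |

At the benchmark $(0.2,5)$, each distant step is about $7.7\%$ longer than the one before it.

## VI. Conclusion

We determined the exact asymptotic form of all optimal strategies on an explicit region containing the benchmark. We also showed that optimal encoders have infinitely many jumps on most of the nonlinear region, and that they need not be unique.

These results concern exact optimizers at large states and do not give the optimal cost. The constant $\sigma_0$ comes from a compactness argument and is not explicit. Theorem IV.1 leaves out the bounded strip $\sigma_c(k)<\sigma\le\sqrt2\,\sigma_c(k)$, $\sigma<\sigma_0$. We also do not know whether the encoders in Theorem IV.3 are odd.

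## Appendix A: Proof of Theorem II.2

*Growth bounds.* Comparison with $f=g=0$ gives $P\le\sigma^2$, so $\mathbb E[X_1^2]\le4\sigma^2$. Thus $\mathbb P(|X_1|\le3\sigma)\ge\frac12$ and $p(y)\ge\frac12\phi(|y|+3\sigma)$. Since $y-g(y)=\mathbb E[Z_1|Y_1=y]$, Jensen's inequality gives
$$
e^{(y-g(y))^2/2}\le\mathbb E[e^{Z_1^2/2}|Y_1=y]=\frac1{\sqrt{2\pi}\,p(y)}.
$$
This proves the first bound in (4), and hence $\sqrt{G(u)}\le|u|+C$. Choosing $u=\alpha x$ in (3) proves the second.

Write $T=T_n$, and let $G_n,v_n,p_n$ correspond to $(f_n,g_n)$. Each $\sqrt{v_n}$ is $k$-Lipschitz. Along a subsequence, $v_n(Tx)/T^2$ therefore converges locally uniformly to a function $\tilde V$. For $(x,u)\in\Gamma$ we have $k|u-x|\le\tilde V(x)^{1/2}$. We show below that $\tilde V=V$, so the choice of subsequence does not matter.

Let $\bar\Gamma$ be $\Gamma$ with its jumps filled by vertical segments. We use Laplace's method in the following form. Cut a bounded range of $X_0/T\ge0$ into short intervals whose endpoints are continuity points of $F$, and use the monotonicity of $f_n$ on each. This gives exponential upper bounds whose rate is a minimum over $\bar\Gamma$. Negative states satisfy $f_n(X_0)\le C$, so they contribute no more than the point $(0,0)$.

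*Opening a new level.* Fix a continuity point $x>0$ of $F$, and numbers $\theta(x)<y<c$. Modify the optimal pair in two places. The encoder outputs $Tc$ on $\mathcal A=\{X_0>Tx\}$, and the decoder outputs $Tc$ on observations at least $Ty$.

Given $\mathcal A$, the ratio $X_0/T$ tends to $x$ in $L^2$. The old cost on $\mathcal A$ is therefore $\mathbb P(\mathcal A)T^2(\tilde V(x)+o(1))$. By (4) and $y<c$, the new cost there is $\mathbb P(\mathcal A)T^2(k^2(c-x)^2+o(1))$. Also $\mathbb P(\mathcal A)=e^{-T^2(w(x)+o(1))}$.

Outside $\mathcal A$, the cost changes only on $\mathcal B=\{X_0\le Tx,\ Y_1\ge Ty\}$. For $(x',u)\in\bar\Gamma$ with $x'\le x$, definition (7) gives
$$
y-u\ge\sqrt{x^2-x'^2}/\sigma+y-\theta(x).
$$
Hence
$$
\mathbb P(\mathcal B)\le\exp\Big(-T^2\big[w(x)+\tfrac12(y-\theta(x))^2-o(1)\big]\Big).
$$
By Hölder's inequality and (4), the added cost $\mathbb E[(X_1-Tc)^2\mathbf 1_{\mathcal B}]$ is $o(\mathbb P(\mathcal A))$.

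Optimality now gives $\tilde V(x)\le k^2(c-x)^2$ for all $c\ge\theta(x)$. Since $\theta$ is nondecreasing, approximation from the left extends this to every $x>0$. If $\theta(x)<x$, the choice $c=x$ gives $\tilde V(x)=0$. Then $x=F(x-)\le\theta(x)$, a contradiction. Therefore
$$
F(x)\le x+\tilde V(x)^{1/2}/k\le\theta(x). \tag{13}
$$

*Proof of 1).* If $\Lambda(y)<w(x)$, a minimizer $(x',u)$ in (5) has $x'<x$ and $y<u+\sqrt{x^2-x'^2}/\sigma\le\theta(x)$.

Conversely, (7) gives $\Lambda(y)<w(x)$ when $F(x-)\le y<\theta(x)$. By continuity and $\Lambda(F(x-))\le w(x)$, we get $\Lambda\le w(x)$ on $[F(x-),\theta(x)]$. If $0<y<F(x-)$, then $F(x'-)\le y\le F(x')\le\theta(x')$ for some $0<x'<x$. Thus $\Lambda(y)\le w(x')<w(x)$. The case $y=0$ is immediate.

The strict sublevel sets of $\Lambda$ are therefore the intervals $[0,\theta(x))$, and the remaining claims in 1) follow.

*Proof of 2).* Replacing $\Gamma$ by $\bar\Gamma$ does not change (5). Indeed, consider $(x,u)$ with $F(x-)<u<F(x)$. If $y<\theta(x)$, then $\Lambda(y)<w(x)$. Otherwise $y\ge F(x)$ by (13), and $(x,F(x))$ is a better point.

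Laplace's method thus gives $-T^{-2}\log p_n(Ty)\to\Lambda(y)$ for $y>0$. Here the lower bound on $p_n$ comes from neighborhoods of continuity points of $F$. The functions $y^2/2+T^{-2}\log p_n(Ty)$ are convex with derivative $g_n(Ty)/T$, which proves 2).

*Proof of 3) and 4).* Let $u_n\to u>0$. By 2) and monotonicity, $\limsup g_n(Tu_n+Z_1)/T\le\gamma(u)\le u$. Fatou's lemma gives
$$
\liminf G_n(Tu_n)/T^2\ge d(u)^2.
$$
At continuity points of $d$, dominated convergence gives $G_n(Tu)/T^2\to d(u)^2$. Since $d$ is right-continuous, this implies $\tilde V\le V$.

For a limit point $u$ as in 3), the lower bound gives $\tilde V(x)\ge k^2(u-x)^2+d(u)^2\ge V(x)$. So $\tilde V=V$ and $u$ is a best response. If $f_n$ took a value in $[Ta,Ta']$ for infinitely many $n$, then (4) would yield such a limit point in $[a,a']$. This proves 3), and (13) becomes (9). ∎

## Appendix B: Three Lemmas on ZEC Points

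**Lemma B.1.** *A ZEC point $t$ with level $c$ satisfies*
$$
d(c-)\ge\frac t{2\sigma^2},\qquad t<c,\qquad \frac1{1+\beta}\le\frac tc\le\sigma.
$$

*Proof.* For small $z>0$, we have $c-2z\le\eta(t-z)\le\theta(t-z)$. Hence $\Lambda(c)-\Lambda(c-2z)\ge w(t)-w(t-z)$, which gives the first claim.

We have $t\le\eta(t)=c$. If $t=c$, then $V(t)=0$. As $x\uparrow t$, this forces $F(x)\to c$ and $d(F(x))\to0$, while $F(x)\le\theta(x)<c$. So $d(c-)=0$, a contradiction.

Finally, $t/\sigma\le\theta(t)=c=\eta(t)\le(1+\beta)t$. ∎

**Lemma B.2.** *Suppose that $F$ has no ZEC point in some interval $(0,\varepsilon)$. Let $m=\limsup_{x\downarrow0}\sqrt{V(x)}/(kx)$. Then*
$$
m+m^2\le1/\sigma,\qquad \sqrt{1-m^2}\le k\,(1+\sqrt{1-m}), \tag{14}
$$
*and there are $x_n\to0$ with $F(x_n-)\le(1-m^2+o(1))x_n$.*

*Proof.* Note that $m\le\beta<1$, and put $\kappa=km/\sqrt{1-m^2}$. The maximum over $x$ of $m^2x^2-(u-x)^2$ is $\kappa^2u^2/k^2$. Hence best responses $u\to0$ satisfy $d(u)\le(\kappa+o(1))u$.

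Given a small $y>0$, choose $x$ with $F(x-)\le y\le F(x)$. Since $x$ is not a ZEC point, (8) gives $\gamma(F(x))\le F(x-)$. Also $\gamma(y)\ge\gamma(F(x-))$. Applying the bound on $d$ at both $F(x-)$ and $F(x)$ yields
$$
\liminf_{y\downarrow0}\gamma(y)/y\ge(1-\kappa)_+^2. \tag{15}
$$
If $m=0$, then (15) gives $\Lambda(y)=o(y^2)$. This contradicts $\Lambda(\theta(x))=w(x)$ and $\theta(x)\le(2+1/\sigma)x$. So $m>0$.

Write $m(x)=\sqrt{V(x)}/(kx)$. Take $x_n'\to0$ with $m(x_n')\to m$, and let $x_n$ maximize $x^{1/n}m(x)$ on $(0,x_n']$. Then $m(x_n)\ge m(x_n')$, so $m(x_n)\to m$. Moreover $V(x)\le V(x_n)(x/x_n)^{2-2/n}$ for $x\le x_n$. Comparing left derivatives at $x_n$ gives the stated bound on $F(x_n-)$.

Now
$$
(1+m+o(1))x_n=\eta(x_n)\le\theta(x_n)\le F(x_n-)+x_n/\sigma,
$$
which proves the first inequality in (14). Apply (8) and (15) to $y$ just below $\eta(x_n)$. This gives $(1-\kappa)_+^2\le1-m$, so $\kappa\ge m/(1+\sqrt{1-m})$. Dividing by $m$ gives the second inequality. ∎

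We next follow a profile beyond a ZEC point $t$. Rescale so that its level is $1$. Then $t<1$ and $V(1)=0$, so $F=1$ on $[t,1]$. For $x\ge1$, put
$$
\hat F(x)=1+\alpha(x-1),\qquad\hat\eta(x)=x+\beta(x-1).
$$
Since $d(u)\le u-1$ for $u\ge1$, identity (10) gives
$$
V(x)\le\alpha(x-1)^2,\qquad F(x)\le\eta(x)\le\hat\eta(x)\qquad(x\ge1). \tag{16}
$$

Let $\hat\Lambda$ be given by (5), with $F$ replaced by $\hat F$ on $[1,\infty)$. For $y\ge1$, no point with state at most $1$ improves on $(t,1)$, because none does at $y=1$. The point with state $1+z$ fails to improve on it exactly when
$$
\nu z^2+2z+1-t^2\ge2\sigma^2\alpha(y-1)z,\qquad \nu=1+\sigma^2\alpha^2 .
$$
This holds for all $z\ge0$ if and only if $y\le\bar y$, where
$$
\bar y=1+\frac{1+\sqrt{\nu(1-t^2)}}{\sigma^2\alpha}. \tag{17}
$$
For $y\ge\bar y$, minimizing over $z$ gives $\hat\Lambda(y)=(y-\beta^2)^2/(2\nu)$. The right derivative of $\hat\Lambda$ is thus
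$$
\hat d(y)=\begin{cases}y-1,&1\le y<\bar y,\\ (y-\beta^2)/\nu,&y\ge\bar y,\end{cases}
\qquad \hat d(\bar y)=\bar y-1-\alpha\sqrt{(1-t^2)/\nu}. \tag{18}
$$
Define $\hat\theta(x)\ge1$ by $\hat\Lambda(\hat\theta(x))=w(x)$. It equals
$$
\theta_0(x)=1+\sqrt{x^2-t^2}/\sigma
$$
until it reaches $\bar y$, and $\theta_1(x)=\beta^2+x\sqrt\nu/\sigma$ afterwards. Note that
$$
\hat\eta(x)-\theta_1(x)=\omega x-\beta-\beta^2,\qquad \omega=1+\beta-\sqrt{\sigma^{-2}+\alpha^2}. \tag{19}
$$

Two events can end the step:

- Let $x_s$ be the least $x\ge1$ for which some $u\ge\bar y$ satisfies $k^2(u-x)^2+\hat d(u)^2\le\alpha(x-1)^2$. It is finite, and $\hat\eta(x_s)\ge\bar y$.
- Let $x_z$ be the least $x\ge1$ with $\hat\eta(x)=\hat\theta(x)$, or $\infty$ if there is none. Since $t<1$, we have $\hat\eta<\hat\theta$ on $[1,x_z)$.

**Lemma B.3.** *Let $\tau=\min(x_s,x_z)$. Then $F=\hat F$ on $[1,\tau)$, $\theta=\hat\theta$ on $[1,\tau]$, and $d=\hat d$ on $[1,\hat\theta(\tau))$. There is no ZEC point in $(t,\tau)$.*

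*If $x_z<x_s$, then $x_z$ is a ZEC point with level $\hat\eta(x_z)$, and $(\hat F(x_z),\hat\eta(x_z))$ contains no best response.*

*Proof.* We use two observations.

(a) If $F=\hat F$ on $[1,x)$, then $\min(\Lambda,w(x))=\min(\hat\Lambda,w(x))$ on $[1,\infty)$. Hence $\theta(x)=\hat\theta(x)$, and $d=\hat d$ on $[1,\hat\theta(x))$.

(b) Let $u$ be a best response to $x\in[1,x_s)$ with $d(u)=\hat d(u)$. Then $u<\bar y$ by (16) and the definition of $x_s$. Identity (10) forces $u=\hat F(x)$ and $\eta(x)=\hat\eta(x)$.

Let $s\ge1$ be maximal such that $F=\hat F$ on $[1,s)$. Suppose $s<\tau$. For $x\ge s$ close to $s$, we have $F(x)\le\hat\eta(x)<\hat\theta(s)$. Then (a) and (b) give $F(x)=\hat F(x)$, a contradiction. So $s\ge\tau$, and the first part follows from (a) and (16).

Now let $x_z<x_s$, and suppose that $F(x_z)<\theta(x_z)$. By right-continuity, (a) and (b), we have $F=\hat F$, $\eta=\hat\eta$ and $\theta=\hat\theta$ slightly beyond $x_z$. There $\hat\theta=\theta_i$ for one $i\in\{0,1\}$. The function $\hat\eta-\theta_i$ is convex and vanishes at $x_z$. It is negative at a smaller point, namely $1$ for $i=0$ and $0$ for $i=1$. So it is positive after $x_z$, which contradicts (9).

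Thus $x_z$ is a ZEC point. A best response in the stated interval would be a best response to $x_z$, and (b) excludes this. ∎

## Appendix C: Proof of Theorem III.2

*ZEC points accumulate at $0$.* Otherwise (14) holds. Since $\sigma\ge1$, we get $m\le0.62$. Since $k<0.45$, we also get $\sqrt{1-m^2}\le0.45(2-m/2)$. This inequality fails at $m=0$ and at $m=0.62$, and by concavity it fails between them.

*One step.* Normalize a ZEC point $t$ as in Lemma B.3. Let $b=\sigma(1+\beta)$, and note that $\beta>0.9$ and $b>1.9$. The equation $\hat\eta(1+D)=\theta_0(1+D)$ reads $b^2D^2=(1+D)^2-t^2$. Its positive root is
$$
D=\frac{1+\sqrt{1+(b^2-1)(1-t^2)}}{b^2-1},\qquad \frac2{b^2-1}\le D\le\frac1{b-1}<2. \tag{20}
$$

We claim that $c'=\hat\eta(1+D)=1+(1+\beta)D$ is less than $\bar y$. Put $L=\sigma^2\alpha(c'-1)$. If $L<1$, the claim follows from (17). If $L\ge1$, the equation for $D$ gives
$$
\sigma^2\alpha^2(1-t^2)=L^2-L(1-\beta)(D+2)>L^2-L\ge(L-1)^2 ,
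$$
and the claim again follows from (17).

Therefore $x_z=1+D$. Moreover $x_z<x_s$, because $\hat\eta(x_z)<\bar y\le\hat\eta(x_s)$. By Lemma B.3, the next ZEC point is $1+D$, with level $c'$.

*The return map.* The ratio of a ZEC point to its level evolves by
$$
t\longmapsto\frac{1+D}{1+(1+\beta)D}.
$$
By (20), $|dD/dt|\le1$. So this map is a contraction of $[0,1]$ with constant at most $\beta$.

By (20), successive levels grow at least geometrically. Since ZEC points accumulate at $0$, they form a doubly infinite sequence. Each ratio is thus an arbitrarily high iterate of the contraction, and it equals the fixed point $\rho$.

Write $r=c'$ at the fixed point. Then
$$
\rho r=1+D=\frac{r+\beta}{1+\beta},\qquad \rho^2(r^2-1)=\sigma^2(r-1)^2,
$$
which gives (11). The root is unique because $\frac{r+1}{r-1}(1+\beta/r)^2$ is strictly decreasing on $(1,\infty)$. Every profile is therefore a rescaling of
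$$
F_*(x)=r^j+\alpha(x-r^j)_+,\qquad \rho r^j\le x<\rho r^{j+1},\quad j\in\mathbb Z .
$$
For this profile, $\gamma=1$ on $[1,r)$.

*Transfer to $f$.* A jump of $F_*$ at $t$ has size $\delta t$, where $\delta=\beta(r-1)/(\rho r)$. Its interior contains no best response. By Theorem II.2, it is the limit of a single jump of the rescaled encoder, of asymptotically the same size.

Let $t_1<t_2<\cdots$ list the points $t\ge1$ at which $f$ jumps by at least $\delta t/2$. They are locally finite and, by the preceding paragraph, infinite in number. Rescale by $c_j=t_j/\rho$. Every resulting profile has a jump at $\rho$, so it equals $F_*$. It follows that
$$
t_{j+1}/c_j\to\rho r,\qquad f(t_j)/c_j\to1,\qquad f(t_{j+1}-)/c_j\to F_*(\rho r-).
$$
Monotonicity makes the convergence uniform on $[t_j,t_{j+1})$. The claim about $g$ follows from Theorem II.2. Finally, (12) holds because $F_*(x)/x$ decreases on each step. ∎

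## Appendix D: Proof of Theorem IV.1

*Reduction to a convex profile.* Suppose that the conclusion fails. Then there are $T_n\to\infty$ such that all jumps of $f$ in $[T_n/n,nT_n]$ are smaller than $T_n/n$. By Theorem II.2, a resulting profile has a dense set of best responses. The function
$$
H(u)=k^2u^2+d(u)^2
$$
has a supporting line at each best response. Being right-continuous, it is convex.

Let $\kappa=\sup_{u>0}d(u)/u\in(0,1]$. Rescale along a maximizing sequence and pass to a limit profile. The functions $\Lambda$ converge, since (5) may be taken over the filled graphs, which converge locally. Their derivatives converge almost everywhere, so convexity of $H$ is preserved. We may thus assume that $d(u)\le\kappa u$, with equality at $u=1$.

Convexity of $H$ makes $d$ and $\gamma$ continuous. Taking $x$ to be a small multiple of $y$ in (5) gives $\Lambda(y)\le(1-\varepsilon)y^2/2$ for some $\varepsilon>0$, so $\gamma$ is unbounded. Hence every $u>0$ equals $\gamma(y)$ for some $y$.

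Let $h(u)$ be the least $x$ with $(x,u)\in\Gamma$. By (5), the function $w(h(u))+u^2/2$ has a supporting line of slope $y$ at $u=\gamma(y)$. It is therefore convex, and $h$ is locally Lipschitz on $(0,\infty)$. Since $u$ is a best response to $h(u)$, we obtain
$$
H'(u)=2k^2h(u),\qquad h(u)h'(u)=\sigma^2d(y)\quad\text{for almost every }u=y-d(y). \tag{21}
$$

*The extremal point.* Put
$$
q=\frac\kappa{\sqrt{k^2+\kappa^2}},\qquad a=1+\frac{\kappa^2}{k^2}=\frac1{1-q^2}.
$$
Then $H(u)\le k^2au^2$ with equality at $1$, so $h(1)=a$. Choose $D\ge0$ with $\gamma(1+D)=1$. The supporting line at $1$ gives
$$
h(1+z)\ge a+\sigma^2Dz/a-O(z^2)\qquad(z\downarrow0).
$$
Integrating and comparing with $H(1+z)\le k^2a(1+z)^2$ yields
$$
\sigma^2D\le a^2. \tag{22}
$$

Next, $V(a)=k^2a(a-1)$, so $\eta_0:=\eta(a)=1/(1-q)>1$. By (9) and (5),
$$
\Lambda(\eta_0)\le w(a)=\Lambda(1+D)-D^2/2 .
$$
Since $1<\theta(a)$, we have $\Lambda(1)<w(a)$, so $D>0$. It follows that $1+D>\eta_0$ and
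$$
D^2\le2\int_{\eta_0}^{1+D}d(y)\,dy\le\kappa\big((1+D)^2-\eta_0^2\big).
$$
Equivalently,
$$
(\eta_0^2-1)D^{-2}-2D^{-1}+(1-\kappa)/\kappa\le0 .
$$
This quadratic in $D^{-1}$ has nonnegative discriminant, so
$$
\chi:=1-\frac{(\eta_0^2-1)(1-\kappa)}\kappa=\frac{1-K(q)/k}{(1-q)^2}\in[0,1],
\qquad \frac1D\le\frac{1+\sqrt\chi}{\eta_0^2-1}. \tag{23}
$$
In particular $K(q)\le k$, and so $\Sigma(q)\le\sigma_c(k)$. Since $a^2/(\eta_0^2-1)=\Sigma(q)^2$, (22) gives
$$
\sigma^2\le(1+\sqrt\chi)\,\Sigma(q)^2\le2\sigma_c(k)^2. \tag{24}
$$
This settles the case $\sigma>\sqrt2\,\sigma_c(k)$.

*Large variance.* If no $\sigma_0$ exists, there are such profiles along a sequence of parameters with $k<2$, $\sigma>\sigma_c(k)$ and $\sigma\to\infty$. By (23) and (24), $q\to0$, $k\to2$ and $\chi\to0$. Hence $\kappa\sigma^2\le1+o(1)$.

Put $\varepsilon=\sigma^{-2}$ and write
$$
u=e^{\varepsilon s},\qquad d(u)=\varepsilon u\,\xi(s),\qquad h(u)=u(1+\varepsilon\zeta(s)),\qquad s\in\mathbb R .
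$$
Then $0\le\xi\le1+o(1)$. The bound $d(u)\le\kappa u$ gives $V(x)\le k^2q^2x^2$. Hence $|h(u)-u|\le qh(u)$, and $\zeta$ is uniformly bounded. Equations (21) become
$$
(\xi^2)'=2k^2\zeta-2\varepsilon\xi^2,\qquad
(1+\varepsilon\zeta)(1+\varepsilon\zeta+\zeta')=\frac{\xi(s^+)}{1-\varepsilon\xi(s^+)}, \tag{25}
$$
where $s^+=s-\varepsilon^{-1}\log(1-\varepsilon\xi(s^+))$.

Thus $\xi^2$ and $\zeta$ are uniformly Lipschitz, and $\zeta'\le o(1)$. In any locally uniform limit of translates, $\xi^2$ is bounded and concave on $\mathbb R$, hence constant. The first equation then gives $\zeta=0$, and the second gives $\xi=1$. Therefore $(\xi,\zeta)\to(1,0)$ uniformly on $\mathbb R$.

By the implicit function theorem, (25) has a constant solution $(\xi_*,\zeta_*)\to(1,0)$. Let
$$
M=\|\xi-\xi_*\|_\infty+\|\zeta-\zeta_*\|_\infty .
$$
Suppose that $M>0$ along a subsequence. Then $R=(\xi-\xi_*)/M$ and $W=(\zeta-\zeta_*)/M$ satisfy, uniformly,
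$$
R'=4W+o(1),\qquad W'(s)=R(s+1)+o(1).
$$
Translate so that $|R(0)|+|W(0)|\ge1/3$, and pass to the limit. We obtain a bounded nonzero solution of $R''(s)=4R(s+1)$ on $\mathbb R$. Its distributional Fourier transform is annihilated by $\lambda^2+4e^{i\lambda}$. This function has no real zero, since a zero would require both $|\lambda|=2$ and $\sin\lambda=0$. So $R=0$, a contradiction.

Hence eventually $M=0$, which means $d(u)=\kappa u$ and $h(u)=au$. By (21) and $\chi\ge0$,
$$
\sigma^2=\frac{a^2(1-\kappa)}\kappa\le\frac{a^2}{\eta_0^2-1}=\Sigma(q)^2\le\sigma_c(k)^2 .
$$
This contradicts $\sigma>\sigma_c(k)$. ∎

## Appendix E: Proof of Theorem IV.3

Take $k$ small, and in particular $\sqrt\alpha\le1/20$. With $\omega$ as in (19), consider the compact interval
$$
I=\{\sigma:\ \alpha^2/10\le\omega\le\alpha^2\}.
$$
On $I$ we have $\sigma=1/(1+\beta)+O(\alpha^2)=\frac12+\frac18k^2+O(k^4)$, and so $\sigma\le1$. We show that uniqueness fails somewhere in $I$. All implied constants in the next two lemmas are absolute.

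**Lemma E.1.** *For small $k$, every profile with $\sigma\in I$ has a ZEC point.*

*Proof.* Suppose there is none. By (14), $1-m^2\le4k^2$. Taking $x_0=x_n/2$ in Lemma B.2 gives arbitrarily small $x_0$ with $F(x_0)\le x_0/8$.

We claim that $F(x)<x/4$ for all $x\ge x_0$. Otherwise, let $x$ be the first failure and put $u=F(x)$. We have $d(u)\le\sqrt\alpha\,x\le x/20$, so $\gamma(u)>x/8$. By (8), $u\le F(x-)+d(u)\le x/2$. A minimizer in (5) for $y=u$ has state at most $\sigma u$, because $\Lambda(u)\le u^2/2$. Hence
$$
\gamma(u)\le F(x/2)\le\max(x/8,F(x_0))\le x/8,
$$
a contradiction.

Thus $M=\sup_{x>0}F(x)/x\le1/4$. For a minimizer $(x',\gamma(y))$ in (5), the bound $\Lambda(y)\le y^2/2$ gives $x'^2\le2y\gamma(y)$. Since $\gamma(y)\le Mx'$, we get $\gamma(y)\le2M^2y$.

Apply (10) with $u=F(x)$ and $z=\gamma(u)\le2M^3x$. Since $V(x)\le\alpha x^2$, we obtain $u\le\alpha x+z+\sqrt{2\alpha xz}$. Therefore
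$$
M\le\alpha+2M^3+2\sqrt{\alpha M^3}.
$$
As $M\le1/4$, this gives $M\le2\alpha$, and then $M\le\alpha+O(\alpha^2)$.

Identity (10) also gives $V(x)\ge\alpha(x-z)^2$, so $\eta(x)\ge(1+\beta-16\alpha^3)x$. By the Cauchy–Schwarz inequality, $\theta(x)\le x\sqrt{\sigma^{-2}+M^2}$. Now (9) forces $\omega\le O(\alpha^3)$, which is false on $I$ for small $k$. ∎

**Lemma E.2.** *For small $k$ there is a number $A=A(k)$ with the following property. If $t<t'$ are consecutive ZEC points of a profile with $\sigma\in I$, then $t'/t\ne A$. Moreover, $t'/t<A$ when $\omega=\alpha^2$, and $t'/t>A$ when $\omega=\alpha^2/10$.*

*Proof.* Normalize the level of $t$ to $1$. By Lemma B.1, both $t$ and $\sigma$ equal $1/(1+\beta)+O(\alpha^2)$. Put
$$
\Delta=\beta\sqrt{(\bar y-1)^2-\hat d(\bar y)^2}.
$$
As $k\to0$, (17) and (18) give $\alpha\bar y\to4+2\sqrt3$ and $\Delta^2\to6+4\sqrt3$. In particular $\Delta>7/2$. By (10),
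$$
k^2(\bar y-x)^2+\hat d(\bar y)^2=\alpha(x-1)^2+(1+k^2)\big[(\bar y-\hat F(x))^2-\Delta^2\big]. \tag{26}
$$

The function $u\mapsto k^2(u-x)^2+\hat d(u)^2$ is convex on $[\bar y,\infty)$. Its right derivative at $\bar y$ is $2(1+k^2)(\bar y-\hat F(x))+O(\alpha)$, which is positive while $\hat F(x)\le\bar y-\Delta$. Hence
$$
\hat F(x_s)=\bar y-\Delta,\qquad \alpha^2x_s\to4+2\sqrt3 .
$$

As a function of $(t,\sigma)$ near $(\frac12,\frac12)$, the ratio $x_s/t$ has gradient $O(\alpha^{-2})$. So $x_s/t=A_0+O(1)$, where $A_0$ is its value at $t=\sigma=1/(1+\beta)$. Set $A=A_0+1/\alpha$. For small $k$,
$$
x_s<tA<x_s+1/\alpha. \tag{27}
$$

If $x_z<x_s$, Lemma B.3 gives $t'=x_z<tA$.

Suppose instead that $x_z\ge x_s$. Then $\hat\theta(x_s)\ge\hat\eta(x_s)>\bar y$, so $\hat\theta(x_s)=\theta_1(x_s)$, and (19) gives $\omega x_s\le2$. Lemma B.3 gives $F=\hat F$ on $[1,x_s)$ and $d(\bar y)=\hat d(\bar y)$.

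Let $x_s<x\le x_s+1/\alpha$. The point $x'=\alpha x/\sqrt{\sigma^{-2}+\alpha^2}$ lies in $[1,x_s)$. Using it in (7) gives
$$
\theta(x)\ge\theta_1(x)\ge\hat\eta(x)-\omega(x-x_s)\ge\hat\eta(x)-\frac{2(x-x_s)}{x_s}.
$$
Put $z=\alpha(x-x_s)\le1$. By (26), $V(x)\le\alpha(x-1)^2-(1+k^2)z(2\Delta-z)$. Concavity of the square root then gives
$$
\eta(x)\le\hat\eta(x)-\frac{(x-x_s)(2\Delta-z)}{2\beta(x-1)}\le\hat\eta(x)-\frac{3(x-x_s)}x .
$$
Since $x<3x_s/2$, we conclude that $\eta(x)<\theta(x)$. So $(x_s,x_s+1/\alpha]$ contains no ZEC point, and $t'\ne tA$ by (27).

It remains to treat the endpoints of $I$. If $\omega=\alpha^2$, then $\omega x_s>2$. Hence $x_z<x_s$ and $t'<tA$.

If $\omega=\alpha^2/10$, we show that $\hat\eta<\hat\theta$ on all of $[1,x_s]$. On the branch $\theta_1$, this follows from (19) and $\omega x_s<1$. On the branch $\theta_0$, the bound $t\le\sigma$ gives $x/\sigma\le\theta_0(x)\le\bar y=O(1/\alpha)$. There
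$$
\hat\eta(x)-x/\sigma=O(\alpha^2)x-\beta<0 .
$$
So $x_z>x_s$, and $x_s$ is not a ZEC point by (16). Hence $t'>x_s+1/\alpha>tA$. ∎

*Proof of the theorem.* Fix a small $k$, and suppose that each $\sigma\in I$ has a unique optimal encoder $f_\sigma$.

*Continuity in $\sigma$.* Let $\sigma_n\to\sigma$. By (4) and Helly's theorem, a subsequence of $f_{\sigma_n}$ converges almost everywhere. The decoders and the costs converge as well, by dominated convergence. The cost of the fixed pair $(f_\sigma,g_\sigma)$ is continuous in the source variance, so the limit is optimal at $\sigma$. By uniqueness, $f_{\sigma_n}\to f_\sigma$ at all continuity points.

*Large jumps.* Call $t>0$ a *large jump* of $f$ if $f(t)-f(t-)\ge t/4$. Consider a profile with $\sigma\in I$. By (8), a best response $u<\theta(x)$ to $x$ satisfies
$$
u=\gamma(u)+d(u)\le F(x-)+x/20 .
$$
So $F$ jumps by at most $x/20$ at any $x$ that is not a ZEC point. At a ZEC point $t$ with level $c$, the best responses to $t$ lie in $[F(t-),F(t-)+t/20]\cup\{c\}$. Moreover, every best response $u<c$ belongs to a state at most $t$. By Lemma B.1 and the monotonicity of $\gamma$,
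$$
c-u\ge d(c-)-d(u)\ge t/2-t/20 .
$$

By part 3) of Theorem II.2, the rescaled large jumps therefore converge exactly to the ZEC points, one to each. Apart from that one jump, the increase of $f_n$ over a shrinking relative neighborhood of $T_nx$ is at most $(x/20+o(1))T_n$.

It follows that there are $\delta>0$, $C$ and $T_0$ such that, for all $\sigma\in I$ and $t\ge T_0$:

- (i) $[t,Ct]$ contains a large jump of $f_\sigma$;
- (ii) $[t,(1+\delta)t]$ contains at most one;
- (iii) if $t<t''\le(1+\delta)t$ and $f_\sigma(t'')-f_\sigma(t)\ge t/5$, then $(t,t'']$ contains one.

Indeed, failure of (i) for all $C$ and $T_0$ would produce a profile without ZEC points, contrary to Lemma E.1. Failure of (ii) or (iii) along $\delta\to0$ and $t\to\infty$ would contradict the preceding paragraph.

*Following the jumps.* As $\sigma$ varies, a limit of large jumps above $T_0$ is a large jump. By (iii) and continuity in $\sigma$, every large jump above $T_0$ persists under small changes of $\sigma$. By (ii), its continuation is unique. Consequently, if one large jump depends continuously on $\sigma$, so does the next one, which exists by (i).

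Cover $I$ by finitely many consecutive closed intervals, on each of which some large jump above $T_0$ is continuous. On each interval, number the later large jumps in increasing order. At a common endpoint, the two numberings differ by an integer shift. Thus, for every large $j$, there are consecutive large jumps $t_j(\sigma)<t_{j+1}(\sigma)$ that are continuous on all of $I$. By (ii), $\min_It_j\to\infty$. By (i) and (ii), the ratios $t_{j+1}/t_j$ stay in a compact subset of $(1,\infty)$.

Take any sequence $\sigma_j\in I$ and rescale $f_{\sigma_j}$ by $t_j(\sigma_j)$. Every limit point of $t_{j+1}(\sigma_j)/t_j(\sigma_j)$ is then the ratio of two consecutive ZEC points of a profile.

By Lemma E.2, for large $j$ the ratio $t_{j+1}/t_j$ is below $A$ at one end of $I$ and above $A$ at the other. It therefore equals $A$ at some $\sigma_j\in I$. Passing to the limit gives consecutive ZEC points with ratio $A$, which Lemma E.2 forbids. Hence uniqueness fails for some $\sigma\in I$. ∎
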